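\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Integrable non-commutative ODEs and minitwistor spaces}
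\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to formal changes of variables, the integrable ODEs in two or three
non-commuting variables which vanish on commuting matrices and have a non-degenerate leading term.
Such an equation has a higher symmetry if and only if it comes from a formal surface containing
a smooth rational curve of self-intersection $1$ or $2$, that is, from the twistor space of a
projective structure or of an Einstein--Weyl structure. The surface is unique.
In particular, one higher symmetry implies a Lax pair with spectral parameter
and an infinite commutative hierarchy. A version of the theorem holds in any number of variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A=\mb F\langle x_0,\dots,x_d\rangle$ be the free associative algebra in $n=d+1\geq2$
variables, and let $\widehat A$ be its completion. A \emph{non-commutative ODE} is a system
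\begin{equation}\label{eq:ode}
\dot x_i=F_i\in\widehat A\,,\qquad i=0,\dots,d\,,
\end{equation}
or, equivalently, the derivation $D$ such that $Dx_i=F_i$.
A \emph{symmetry} is a derivation commuting with $D$, and a \emph{trace integral} is an element
of $\widehat A$ which is conserved modulo commutators.
Following Mikhailov and Sokolov \cite{MS00}, one regards \eqref{eq:ode} as integrable if it has an
infinite hierarchy of symmetries. Inner derivations act on matrices by simultaneous conjugation,
and are considered trivial.

The basic examples are the Euler top and the Nahm equations:
\begin{gather}
\dot x_0=0\,,\qquad \dot x_1=[x_0,x_1^2]\,,\label{eq:euler}\\
\dot x_0=[x_1,x_2]\,,\qquad \dot x_1=[x_2,x_0]\,,\qquad \dot x_2=[x_0,x_1]\,.\label{eq:nahm}
\end{gather}
Evolution PDEs are also of the form \eqref{eq:ode}, once we treat $\partial$ as one more
variable and write $u'=[\partial,u]$. In this way the non-commutative KdV and Boussinesq equations
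become ODEs in two and three variables.

De Sole, Kac and Valeri \cite{DSKV15} proved integrability of the Euler, KdV, Boussinesq and other
hierarchies by means of double Poisson (vertex) algebras, starting from a pair of compatible brackets
or from a Lax operator. The present paper is concerned with the converse problem: to find all
integrable equations, and to decide whether higher symmetries force the existence of a Lax pair.
For ODEs, the classification results of \cite{MS00,SoW20} concern equations and symmetries of
bounded degree, and were obtained by direct computation. For PDEs, there are the lists of
\cite{OS98} and the classification of homogeneous one-component equations in \cite{OW00}.
We solve the problem, at the formal level, for a class which contains the four examples above.
No homogeneity, bound on the degree, or Hamiltonian structure is assumed.

We call \eqref{eq:ode} a \emph{commutator equation} if the $F_i$ vanish when the variables commute.
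Commutator equations modulo inner derivations form a Lie algebra
$$
\widehat{\mf g}=\prod_{k\geq1}\mf g_k\,,
$$
where derivations of \emph{weight} $k$ raise the degree by $k$.
The \emph{leading term} of $D$ is its lowest non-zero component in $\widehat{\mf g}$.
A \emph{higher symmetry} of $D$ is an element of $\widehat{\mf g}$ which commutes with $D$ and is not
a multiple of it. Two elements of $\widehat{\mf g}$ are \emph{equivalent} if they are conjugate by a
substitution $x_i\mapsto x_i+(\text{terms of degree}\geq2)$.

For $n=2$ we have $\mf g_1=0$, and $\mf g_2$ consists of the equations
\begin{equation}\label{eq:DT}
\dot x=(Tx)\,[x_0,x_1]+[x_0,x_1]\,(T^*x)\,,
\end{equation}
where $x=(x_0,x_1)^t$, $T$ is a $2\times2$ matrix over $\mb F$, and $T^*=\tr T-T$
(see Section \ref{sec:leading}). For $n=3$ the space $\mf g_1$ consists of the equations
\begin{equation}\label{eq:Dc}
\dot x_i=\sum_{j\in\mb Z/3}T_{ij}[x_{j+1},x_{j+2}]\,,
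\end{equation}
where $T$ is a symmetric $3\times3$ matrix. In both cases we say that $D$ is
\emph{non-degenerate} if the matrix $T$ of this component of $D$ is invertible.
This is a generic condition.

The answer is given in terms of surfaces. Let
$$
R=\mb F[\lambda^{\pm1}][[\mu]]\,,\qquad
R_+=\mb F[\lambda][[\mu]]\,,\qquad
R_-=\mb F[\lambda^{-1}][[\lambda^{-d}\mu]]\,.
$$
We say that a continuous automorphism $\sigma$ of $R$ is \emph{unipotent} if
$\sigma\lambda\equiv\lambda \bmod\mu$ and $\sigma\mu\equiv\mu\bmod\mu^2$.
Gluing $R_+$ and $R_-$ by $\sigma$, we get a smooth formal surface $S_\sigma$ along
a curve $\mb P^1$ with normal bundle $\mc O(d)$, and every such surface arises in this way.
The space $H^1(S_\sigma,\mc O)=R/(R_++\sigma R_-)$ is identified with
$$
\widehat{\mf h}=\prod_{k\geq1}\mf h_k\,,\qquad
\mf h_k=\operatorname{span}\{\mu^k\lambda^{-j}\mid 0<j<kd\}\,.
$$
The lowest weight $k$ with $\mf h_k\neq0$ is $2$ for $d=1$, and $1$ for $d\geq2$.
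We call $f\in\widehat{\mf h}$ \emph{principal} if its component of this weight is non-zero.

In Section \ref{sec:surface} we attach to $\sigma$ a series
$L^\sigma=x_0+x_1\lambda+\dots+x_d\lambda^d+\cdots$ with coefficients in $\widehat A$,
and commuting derivations $D^\sigma_f$, $f\in\widehat{\mf h}$, which satisfy Lax equations
\begin{equation}\label{eq:lax}
D_f^\sigma L^\sigma=[L^\sigma,M_f^\sigma]\,.
\end{equation}
For $\sigma=1$ these are the classical flows $D_f$ on matrix polynomials (cf. \cite{Hit83,Bea90}),
which include \eqref{eq:euler} and \eqref{eq:nahm}.
Our main result says that the equations \eqref{eq:lax} are the only integrable ones.

\begin{theorem}\label{thm:A}
Let $D$ be a non-degenerate commutator equation in $n=2$ or $3$ variables.
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $D$ has a higher symmetry;
\item $D$ lies in an infinite-dimensional commutative subalgebra of $\widehat{\mf g}$;
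\item after a linear change of variables, $D$ is equivalent to $D_f^\sigma$ for some unipotent
$\sigma$ and principal $f$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $n\geq4$, and let $D$ be a commutator equation with leading term $D_{f_0}$,
where $0\neq f_0\in\mf h_1$. Then $D$ is equivalent to some $D^\sigma_f$ if and only if
it has a higher symmetry whose component in $\mf g_1$ is not a multiple of $D_{f_0}$.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $n\geq2$ and let $f$ be principal.
\begin{enumerate}[(a)]
\item The map $h\mapsto D^\sigma_h$ is an isomorphism from $H^1(S_\sigma,\mc O)$ onto the
centralizer of $D_f^\sigma$ in $\widehat{\mf g}$. The coefficients of the powers of $L^\sigma$
span an infinite-dimensional space of common trace integrals of the $D^\sigma_h$.
\item $D_f^\sigma$ and $D_{f'}^{\sigma'}$ are equivalent if and only if the pairs
$(S_\sigma,f)$ and $(S_{\sigma'},f')$ are isomorphic, in the sense that
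$\sigma'=\tau_+\sigma\tau_-$ and $f'=\tau_+f$ in $H^1(S_{\sigma'},\mc O)$,
for some unipotent automorphisms $\tau_\pm$ preserving $R_\pm$.
\end{enumerate}
\end{theorem}

By a theorem of Hitchin \cite{Hit82}, germs of complex surfaces along a smooth rational curve of
self-intersection $1$ (resp.\ $2$) correspond to germs of projective structures in dimension two
(resp.\ of Einstein--Weyl structures in dimension three).
In the second case classes in $H^1(\mc O)$ correspond to abelian monopoles \cite{JT85}.
Thus the integrable deformations of the Nahm equations are parametrized by the formal counterparts of
Einstein--Weyl spaces with a monopole. They depend on functional parameters, and most of them are
not equivalent to any of the classical flows (see Section \ref{sec:examples}).

Theorem \ref{thm:A} confirms, for this class of equations, Ward's expectation \cite{War85} that
integrable systems are of twistor origin. For dispersionless PDEs in three dimensions,
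integrability was related to Einstein--Weyl geometry in \cite{FK14,CK21};
there the geometry lives on the space of independent variables.
Our results are formal, and we do not discuss convergence. They do not cover degenerate equations,
such as the equation $\dot x_0=0$, $\dot x_1=[x_1,x_1x_0]$ of \cite{MS00}, or equations with a
non-zero commutative limit, such as those of \cite{SoW20}.

The proof rests on evaluating derivations on upper triangular matrices (Section \ref{sec:prelim}).
The diagonal entries define curves in the surface $S_1$, and the off-diagonal entries define waves
attached to the intersection points of these curves. In Section \ref{sec:res} we show that the only
resonance in codimension one which two flows have in common occurs when three curves pass through a
point. In Section \ref{sec:def} we deduce that every infinitesimal deformation of a commuting pair
comes from a deformation of the surface and of the two cohomology classes.
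The theorems follow by induction in Section \ref{sec:proofs}.

Several ideas are borrowed. The test of integrability by resonances is due to Zakharov and Schulman
\cite{ZS80}. The use of two symmetries with coprime symbols to control all higher orders is due to
Sanders and Wang \cite{SaW98}. The construction of $D^\sigma_f$ is an explicit form, in the style of
\cite{SeW85}, of the action of line bundles on the non-commutative deformations of a rational curve;
for such deformations see \cite{DW16,Kaw20}.

The field $\mb F$ is algebraically closed of characteristic $0$.

\section{Preliminaries and notation for derivations of free algebras}\label{sec:prelim}

Let $P_k$ be the space of polynomials of degree at most $k$ in one variable, denoted by $\lambda$ or $z$.
Put $X=P_d$ and $L=\sum_{i=0}^dx_i\lambda^i$. Let $I\subset A$ be the ideal generated by commutators,
so that $O=A/I=\mb F[X]$. Let $\mf d^r$ be the space of derivations $V$ of $A$ with $V(A)\subset I^r$.
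Then $\mf g=\bigoplus\mf g_k=\mf d^1/\ad A$. A homogeneous derivation lying in $\mf d^r$ for
large $r$ is zero.

\subsection{The classical Lax flows}

For $h\in\mu\mb F[\lambda^{\pm1},\mu]$ define $D_h\in\mf d^1$ by
$$
D_hL=[L,h(\lambda,L)_{>0}]=-[L,h(\lambda,L)_{\leq0}]\,,
$$
where the subscripts refer to powers of $\lambda$.
These derivations commute (see Proposition \ref{prop:flows}). For $p\in X$ put
\begin{equation}\label{eq:m}
m_h(p,\lambda)=h(\lambda,p(\lambda))_{>0}
=\res_z h(z,p(z))\Big(\frac1{z-\lambda}-\frac1z\Big)\,,
\end{equation}
where we expand in non-negative powers of $\lambda$.
To $h=\mu^kh_k(\lambda)\in\mf h_k$ we attach the functional $\ell_h(y)=\res h_ky$ on $P_{kd-2}$.
This identifies $\mf h_k$ with $P_{kd-2}^*$.

We view $p\in X$ as a section of $\mc O(d)$ on $\mb P^1$. Formulas are written in the chart
$\lambda\neq\infty$. The second chart has coordinates $\tilde\lambda=\lambda^{-1}$,
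$\tilde\mu=\lambda^{-d}\mu$, $\tilde x_i=x_{d-i}$. There $D_h$ is, up to an inner derivation,
the flow attached to $-h$, so the same arguments apply.

\begin{definition}
A pair $(f,g)$ of linearly independent homogeneous elements of $\widehat{\mf h}$ is \emph{admissible}
if $f$ is principal and, when $d\geq3$, $g\in\mf h_1$.
\end{definition}
For $d\leq2$ the lowest non-zero $\mf h_k$ is one-dimensional, so $\wt g>\wt f$.

\subsection{The commutator filtration}

Evaluate $A$ on upper triangular matrices with rows and columns $0,\dots,r$.
Then $L$ has entries $L_{ij}\in X$. We write
$$
p_i=L_{ii}\,,\qquad p_{ij}=p_i-p_j\,.
$$
A derivation $V\in\mf d^1$ becomes the vector field $V(L_{ij})=V(L)_{ij}$. It fixes the $p_i$ and is
invariant under conjugation. Let $O_r=\mb F[X^{r+1}]$, with field of fractions $K_r$, and let
$$
E_{ij}=(X\otimes O_r)/O_rp_{ij}\,,\qquad
\mc E=E_{01}\otimes\dots\otimes E_{r-1,r}\,,\qquad
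H_r=\Hom(\mc E,E_{0r})\,,
$$
where the last two operations are over $O_r$. If $V\in\mf d^r$, then
$$
V(L)_{0r}=\bar V(L_{01},\dots,L_{r-1,r})
$$
for a multilinear map $\bar V$ with coefficients in $O_r$. Each term of $\bar V$ contains as a factor,
for every $i$, a $2\times2$ minor of the pair of vectors $L_{i-1,i},\,p_{i-1,i}$.
Hence $\bar V\in X\otimes\mc E^*$, and $\bar V$ has a class in $H_r$.

\begin{lemma}\label{lem:filt}
\begin{enumerate}[(a)]
\item The map $\mf d^r\to H_r$ has kernel $\mf d^{r+1}+\ad I^r$. It is surjective for $r\geq2$.
For $r=1$ its image is a two-sided ideal $J\subset H_1$, and $H_1=J+O_1\cdot1$.
\item $H_r$ is torsion free. An element of $H_r\otimes K_r$ lies in $H_r$ if it is regular at all
primes of height one and, when $d=1$, at the prime $\mf p$ of the locus $p_0=p_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $(0,1)$-entry gives the standard exact sequence \cite{Lew74}
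$$
0\to I/I^2\to O\otimes X^*\otimes O\to O\otimes O\to O\to0\,,
$$
that is, $I/I^2\simeq E_{01}^*$. Since $I$ is a free one-sided $A$-module \cite{Coh85}, we have
$I^r/I^{r+1}\simeq(I/I^2)^{\otimes_Or}\simeq\mc E^*$.
So $\mf d^r/\mf d^{r+1}\simeq X\otimes\mc E^*$.
The presentation of $E_{0r}$ gives an exact sequence
$$
0\to\mc E^*\xrightarrow{p_{0r}}X\otimes\mc E^*\to H_r\to\Ext^1(\mc E,O_r)
\xrightarrow{p_{0r}}X\otimes\Ext^1(\mc E,O_r)\,,
$$
and the image of the first map is that of $\ad I^r$.
In the variables $p_0,p_{01},\dots,p_{r-1,r}$ the module $\mc E$ is an external tensor product.
By the K\"unneth formula, $\Ext^1(\mc E,O_r)$ is a sum of $r$ modules, the $i$-th of which is
torsion free on the locus $p_{i-1}=p_i$. Hence the last map is injective for $r\geq2$.
For $r=1$ the module $\Ext^1$ is generated by the image of $1\in H_1$, and $J$ is the ideal of
endomorphisms which factor through a free module. This proves (a).

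For $d\geq2$ the module $E_{0r}$ has projective dimension one and is free outside codimension
$d+1\geq3$, so it is reflexive. For $d=1$ it is isomorphic to $\mf p$, via $y\mapsto y\wedge p_{0r}$,
where $a\wedge b=a_0b_1-a_1b_0$. In both cases $E_{0r}$ is the intersection of its localizations at
the listed primes. Part (b) follows.
\end{proof}

\subsection{Symbols}

Let $i<j$, and let $\lambda$ be a root of $p_{ij}$ which is not a root of $p_{ik}$ for $i<k<j$. Put
\begin{equation}\label{eq:s}
s_{ij}^\lambda=\sum_{m\geq0}\ \sum_{i<k_1<\dots<k_m<j}
\frac{L_{ik_1}(\lambda)L_{k_1k_2}(\lambda)\cdots L_{k_mj}(\lambda)}
{p_{ik_1}(\lambda)\cdots p_{ik_m}(\lambda)}\,.
\end{equation}
This is the coefficient of $(\mu-p_i(\lambda))^{-2}$ in the $(i,j)$-entry of $(\mu-L(\lambda))^{-1}$.
No other entry $(k,l)$ with $i\leq k\leq l\leq j$ has a double pole there.
Hence conjugation by an upper triangular matrix $c$ multiplies $s_{ij}^\lambda$ by $c_{ii}/c_{jj}$, and
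\begin{equation}\label{eq:omega}
D_hs_{ij}^\lambda=\omega_h(p_i,p_j;\lambda)s_{ij}^\lambda\,,\qquad
\omega_h(p_i,p_j;\lambda)=m_h(p_j,\lambda)-m_h(p_i,\lambda)\,.
\end{equation}

For generic $p_i$, each orbit of the unipotent triangular group contains exactly one point where the
matrix $x_d$ is diagonal. By the triangular form of \eqref{eq:s}, the $s_{ij}^\lambda$ are polynomial
coordinates on this slice. So they freely generate the invariants of the unipotent group.
Using the action of diagonal matrices, we see that, for $V\in\mf d^1$,
\begin{equation}\label{eq:symbol}
Vs_{0r}^{\lambda_0}=\sum_{0=i_0<\dots<i_k=r}\ \sum_{\lambda_1,\dots,\lambda_k}
V^{(k)}(p_{i_0},\dots,p_{i_k};\lambda_0,\dots,\lambda_k)\,
s_{i_0i_1}^{\lambda_1}\cdots s_{i_{k-1}i_k}^{\lambda_k}\,.
\end{equation}
A coefficient depends only on the indicated arguments, since it can be computed on a matrix for which
all the other indices split off as direct summands.

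The \emph{symbol} $V^{(r)}$ is a rational function on the components, dominant over $X^{r+1}$,
of the variety of \emph{polygons}
$$
\Pi_r=\{(p_0,\dots,p_r;\lambda_0,\dots,\lambda_r)\in X^{r+1}\times(\mb P^1)^{r+1}\mid
p_{i-1,i}(\lambda_i)=0=p_{0r}(\lambda_0)\}\,.
$$
The map $\Pi_r\to X^{r+1}$ is finite over the complement of a subset of codimension at least two.
On $\Pi_r$ we have the functions
$$
\Omega_h=\sum_{i=1}^r\omega_h(p_{i-1},p_i;\lambda_i)-\omega_h(p_0,p_r;\lambda_0)\,.
$$
By \eqref{eq:omega} and \eqref{eq:symbol},
\begin{equation}\label{eq:bracket}
[D_h,V]^{(r)}=\Omega_hV^{(r)}\,.
\end{equation}

For a simple root $\lambda$ of $p_{ij}$ put $w_{ij}=p_{ij}(z)/(z-\lambda)$ and
$e_{ij}=w_{ij}/w_{ij}(\lambda)$. As $\lambda$ varies, the $e_{ij}$ form the basis of $X/\mb Fp_{ij}$
dual to the evaluations at the roots. If $V\in\mf d^r$, then $V^{(k)}=0$ for $k<r$, and
\begin{equation}\label{eq:top}
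V^{(r)}=\bar V(e_{01},\dots,e_{r-1,r})(\lambda_0)
\end{equation}
is the matrix of the class of $V$ in $H_r$. We identify $V^{(r)}$ with this class.
In the same way we regard $\omega_h=D_h^{(1)}$ as an endomorphism of $E_{ij}$, and $\Omega_h$
as an endomorphism of $H_r$. The joint eigenvalues of the $\Omega_h$ on a fibre of $H_r$
(outside codimension two) are their values at the points of $\Pi_r$ lying above it.

The derivations $D_h$ and $\ad a$ have zero symbols for $r\geq2$, and $(\ad a)^{(1)}$ is the scalar
$a(p_0)-a(p_1)$. By Lemma \ref{lem:filt}(a), a homogeneous derivation all of whose symbols vanish is inner.

\subsection{Concurrent curves}

Let
$$
Y_r=\{(p_0,\dots,p_r;\lambda)\in X^{r+1}\times\mb P^1\mid p_0(\lambda)=\dots=p_r(\lambda)\}\,.
$$
For $r\geq1$ this is the part of $\Pi_r$ where all the $\lambda_i$ are equal, and
$\dim Y_r=\dim X^{r+1}-(r-1)$. The restriction $v$ of $V^{(1)}$ to $Y_1$ is called the
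\emph{dispersion} of $V$. It is the diagonal of the matrix $V^{(1)}$.

The map $(p;\lambda)\mapsto(\lambda,\mu=p(\lambda))$ makes $Y_0=X\times\mb P^1$ a bundle of
affine spaces over the total space of $\mc O(d)$, and $Y_r$ is its $(r+1)$-st fibre power.
On the fibres we have the \emph{slope} $t=p'(\lambda)$. Over the chart $\lambda\neq\infty$ there are
the two \emph{standard sections} $p=\mu$ and $p=\mu+z-\lambda$, of slopes $0$ and $1$.

We denote by $\delta$ the simplicial coboundary on functions on the $Y_r$. For example,
$\delta v=v(12)-v(02)+v(01)$, where $v(ij)=v(p_i,p_j;\lambda)$. By inserting a section as one of the
arguments, we see that a rational cocycle of positive degree is the coboundary of a rational function.
Likewise, a cocycle which is regular over a chart, or over the intersection of the two charts,
is the coboundary of a function regular there.

For a function $a$ on $Y_0$ we write $a_i=a(p_i;\lambda)$ and $a_{ij}=a_i-a_j$.
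We denote by $a[012]$ and $a[0123]$ its divided differences with respect to $t$, and put
$$
\Delta_a=t_{01}t_{12}t_{02}\,a[012]=a_{01}t_{12}-a_{12}t_{01}\,.
$$
If $\hat\imath$ is the triple obtained by omitting $i$ from $0123$, then a direct computation gives
\begin{equation}\label{eq:divdiff}
a[\hat\imath]-a[\hat\jmath]=-t_{ij}\,a[0123]\,,\qquad
\delta\Big(\frac{a_{01}b_{01}}{t_{01}}\Big)=a[012]\,\Delta_b\,.
\end{equation}

Let $\varphi_h=\partial m_h/\partial\lambda$. For an admissible pair we write $\varphi=\varphi_f$
and $\psi=\varphi_g$.

\begin{lemma}\label{lem:indep}
\begin{enumerate}[(a)]
\item If $0\neq h\in\mf h_k$, then $\varphi_h[012]\neq0$. For an admissible pair, the functions
$1,t,\varphi,\psi$ are linearly independent on the generic fibre.
\item If $d=1$, then $\varphi[012]$ is a non-zero constant. If $d\geq2$, then $\Delta_\varphi$ is
irreducible on the chart $\lambda\neq\infty$ of $Y_2$, and its zero set dominates $Y_0$ under each of
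the three projections. In both cases $\Delta_\varphi$ vanishes to order exactly one along $p_0=p_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:m}, $\varphi_h=\res_z h(z,p(z))(z-\lambda)^{-2}$. Consider the fibre over $(\lambda,0)$,
where $p=(z-\lambda)w$. If $k=1$, then $\varphi_h$ is linear, and on the subspace $t=0$,
where $p=(z-\lambda)^2y$, it equals $\ell_h(y)$. If $k\geq2$, then
$\varphi_h=\ell_h((z-\lambda)^{k-2}w^k)$. This form of degree $k$ in $w$ is non-zero for generic
$\lambda$, because the polynomials $(z-\lambda)^{k-2}w^k$ span $P_{kd-2}$. Part (a) follows.

For $d=1$, $\varphi$ is a multiple of $t^2$. For $d\geq2$, the linear forms $t$ and $\varphi$ are
independent on the hyperplane $p(\lambda)=0$, for every $\lambda$. So $\Delta_\varphi$ is a
bilinear form of rank two in $p_{01},p_{12}$, which gives (b).
\end{proof}

\section{The hierarchy attached to a formal surface}\label{sec:surface}

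\subsection{Construction}

Let $B=\mb F\oplus\mf m$ be an associative algebra with a nilpotent ideal $\mf m$.
Each $\mc L\in\mf m[\lambda]$ defines a homomorphism $R\to B[\lambda^{\pm1}]$,
$a\mapsto a(\mc L)$, by substituting $\mc L$ for $\mu$.

\begin{definition}
A \emph{$\sigma$-pair} $(\mc L,W)$ consists of $\mc L\in\mf m[\lambda]$ and a direct summand $W$
of the right $B$-module $B[\lambda^{\pm1}]$, such that $W$ reduces to $\mb F[\lambda^{-1}]$
modulo $\mf m$, and $a(\mc L)W\subset W$ for all $a\in\sigma R_-$.
The pair is \emph{normalized} if $1\in W$.
\end{definition}

Since $W$ is projective and $\mf m$ is nilpotent, we have
\begin{equation}\label{eq:split}
B[\lambda^{\pm1}]=\lambda B[\lambda]\oplus W\,.
\end{equation}
The group $1+\mf m[\lambda]$ acts on pairs by $(\mc L,W)\mapsto(c\mc Lc^{-1},cW)$.
By \eqref{eq:split}, $W$ contains a unique element of $1+\lambda\mf m[\lambda]$.
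So each pair is normalized by a unique $c\in1+\lambda\mf m[\lambda]$.

\begin{lemma}\label{lem:param}
The coefficients of $\lambda^0,\dots,\lambda^d$ in $\mc L$ give a bijection from the set of
normalized $\sigma$-pairs to $\mf m^{d+1}$.
\end{lemma}
\begin{proof}
Put $\Lambda=(\sigma\lambda)(\mc L)$. If $1\in W$, then $W$ contains $\bigoplus_{k\leq0}\Lambda^kB$,
and the two are equal by \eqref{eq:split}. This module is stable under $\sigma(\lambda^{-d}\mu)$
if and only if
\begin{equation}\label{eq:curve}
(\sigma\mu)(\mc L)\in\bigoplus_{k\leq d}\Lambda^kB\,.
\end{equation}
Expand the left-hand side as $\sum_{k\in\mb Z}\Lambda^kb_k$, with $b_k\in\mf m$.
Adding $y\in\mf m^j[\lambda]$ to $\mc L$ adds to $b_k$, modulo $\mf m^{j+1}$, the coefficient of
$\lambda^k$ in $y$. Hence \eqref{eq:curve} determines the coefficients of $\lambda^k$, $k>d$, in $\mc L$
from the others, by successive approximation.
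\end{proof}

Passing to the limit $B=\widehat A$, we get the universal series $L^\sigma=L+(\text{terms of degree}\geq2)$.
Each of its homogeneous components is polynomial in $\lambda$.

\begin{proposition}\label{prop:flows}
For $f\in\mu R$, let $M_f^\sigma$ be the first component of $f(L^\sigma)$ in \eqref{eq:split}.
Then \eqref{eq:lax} defines pairwise commuting commutator equations $D_f^\sigma$.
The class of $D_f^\sigma$ in $\widehat{\mf g}$ depends only on the class of $f$ in $H^1(S_\sigma,\mc O)$.
\end{proposition}
\begin{proof}
The abelian group $\mu R$ acts on pairs by $(\mc L,W)\mapsto(\mc L,e^{f(\mc L)}W)$.
This action commutes with that of $1+\mf m[\lambda]$ and is natural in $B$.
By Lemma \ref{lem:param} it comes from an action by automorphisms of $\widehat A$.
Let $D^\sigma_f$ be the generator of the subgroup $\mb Ff$.
Modulo $\hbar^2$, the module $e^{\hbar f(L^\sigma)}W$ contains $1+\hbar M^\sigma_f$.
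Normalizing, we get \eqref{eq:lax}, which shows that $D^\sigma_f$ is a commutator equation.
If $f\in\sigma R_-$, then $M^\sigma_f=0$. If $f\in R_+$, then $M^\sigma_f=f(L^\sigma)-a$
with $a\in\widehat A$, and $D^\sigma_f=\ad a$.
\end{proof}

A \emph{vector field of weight} $N\geq1$ is $\theta=\alpha\partial_\mu+\beta\partial_\lambda$,
where $\alpha\in\mu^{N+1}\mb F[\lambda^{\pm1}]$ and $\beta\in\mu^N\mb F[\lambda^{\pm1}]$.
Its normal component is the function
$$
\theta^\perp=\alpha(\lambda,p(\lambda))-\beta(\lambda,p(\lambda))\,t\ \in O[\lambda^{\pm1}]\,.
$$
By evaluating on the standard sections, we see that an element $\nu\in O[\lambda^{\pm1}]$ of degree
$N+1$ in $p$ has the form $\theta^\perp$ if and only if $\nu[012]=0$. For the same reason, $\theta$
preserves $R_+$ if and only if $\theta^\perp\in O[\lambda]$, and it preserves $R_-$ if and only if
$\theta^\perp\in\lambda^dO[\lambda^{-1}]$.

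Replacing $\sigma$ by $\sigma\tau_-$ does not change the construction. For the other chart we have
the following result.

\begin{lemma}\label{lem:tau}
Let $\tau$ be a unipotent automorphism preserving $R_+$. Then
$D_{\tau f}^{\tau\sigma}=\Psi D_f^\sigma\Psi^{-1}$ in $\widehat{\mf g}$, for an equivalence $\Psi$.
If $\tau=e^\theta$ with $\theta$ of weight $N$, then $\Psi-1$ has weight at least $N$, and
$\Psi(L^\sigma)-L^{\tau\sigma}=\theta^\perp$ modulo $I$ and terms of degree greater than $N+1$.
\end{lemma}
\begin{proof}
Let $(\mc L,W)$ be a $\tau\sigma$-pair. Define an automorphism $\Gamma$ of the right module
$B[\lambda^{\pm1}]$ by $\Gamma(\lambda^kb)=(\tau\lambda)(\mc L)^kb$. It fixes $1$ and preserves
$B[\lambda]$. An endomorphism commuting with $\lambda$ is a left multiplication. Therefore
$$
\Gamma^{-1}\circ(\tau a)(\mc L)\circ\Gamma=a(\mc L')\quad(a\in R)\,,\qquad
\text{where }\ \mc L'=\Gamma^{-1}\big((\tau\mu)(\mc L)\big)\,.
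$$
So $(\mc L',\Gamma^{-1}W)$ is a $\sigma$-pair, and the action of $\tau f$ goes to that of $f$.
Normalized pairs go to normalized pairs, and we define $\Psi$ by $\Psi(L^\sigma)=(L^{\tau\sigma})'$.
Orbits of $1+\mf m[\lambda]$ go to orbits. If two normalized pairs are related by
$c\in1+\mf m[\lambda]$, then $c\in W\cap B[\lambda]=B$. Hence the two flows agree up to inner
automorphisms. The last assertion is the lowest order of the formula for $\mc L'$.
\end{proof}

\subsection{Variation of the surface}

Give weight $k$ to the coefficients of $\mu^k$ in $f$ and in $\sigma\lambda$, and to that of
$\mu^{k+1}$ in $\sigma\mu$. The construction commutes with a simultaneous rescaling of $\mu$ and
the $x_i$. So the component of weight $k$ of $D^\sigma_f$ is a polynomial of weight $k$ in these
coefficients, linear in $f$.

Let $h\in\mf h_k$. Let $\theta$ be a vector field and $\xi$ a derivation of $A$, both of weight $N\geq1$.
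We denote by $D_h^{\theta,\xi}\in\mf d^1$ the component of weight $k+N$ of
$e^\xi D_h^{\exp\theta}e^{-\xi}$. It is linear in $(\theta,\xi)$, and $D_h^{0,\xi}=[\xi,D_h]$.
Suppose that $f$ has lowest component $h$, that $h'\in\mf h_{k+N}$, and that $\Phi$ is an equivalence.
By the above homogeneity,
\begin{equation}\label{eq:update}
e^\xi\Phi\,D_{f+h'}^{e^\theta\sigma}\,\Phi^{-1}e^{-\xi}-\Phi D_f^\sigma\Phi^{-1}
=D_h^{\theta,\xi}+D_{h'}+(\text{terms of weight}>k+N)\,.
\end{equation}
By \eqref{eq:curve}, the component of degree $N+1$ of $e^\xi(L^{\exp\theta})$ is, modulo $I$,
\begin{equation}\label{eq:nu}
\nu=\xi(L)-(\theta^\perp)_{>d}\ \in O[\lambda]\,.
\end{equation}

\begin{lemma}\label{lem:var}
The dispersion $v$ of $V=D_h^{\theta,\xi}$ satisfies $\delta v=\nu[012]\,\Delta_{\varphi_h}$.
\end{lemma}
\begin{proof}
By \eqref{eq:lax} we have, modulo $\hbar^2$,
$$
(D_h+\hbar V)(L+\hbar L')=[L+\hbar L',\,h(\lambda,L)_{>0}+\hbar M']\,,
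$$
where $L',M'\in A[\lambda]$ have images $\nu,m'\in O[\lambda]$. Evaluate on triangular $2\times2$
matrices. A root $\lambda$ of $p_{01}$ moves to the root $\lambda-\hbar\nu_{01}/t_{01}$ of
$p_{01}+\hbar\nu_{01}$. The $(0,1)$-entry of $L+\hbar L'$ at the latter root is a linear form on
$X/\mb Fp_{01}$, equal to $s_{01}^\lambda$ modulo $\hbar$. As in \eqref{eq:omega}, it is an
eigenvector of $D_h+\hbar V$, with eigenvalue
$$
\omega_h+\hbar\big((\varphi_h)_{01}\nu_{01}/t_{01}+\delta m'\big)\,.
$$
The coefficient of $\hbar$ is the diagonal entry $v$. It remains to use \eqref{eq:divdiff}.
\end{proof}

\section{Resonances}\label{sec:res}

In this section and the next, $(f,g)$ is an admissible pair.

\subsection{Three curves through a point}

Near a generic point of $Y_2$ or $Y_3$ all roots of the $p_{ij}$ are simple, and each $p_{ij}$ has
one root $\lambda_{ij}$ close to $\lambda$. We take $s_{ij}$ and $e_{ij}$ at this root, and put
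$\eps_{ijk}=p_{ij}(\lambda_{ik})$. Then $\eps=\eps_{012}$ is a local equation of $Y_2$ in $\Pi_2$.

\begin{lemma}\label{lem:residue}
Let $V\in\mf d^1$ have dispersion $v$. At the generic point of $Y_2$ we have
$$
\Omega_h=\eps\,t_{02}\,\varphi_h[012]+O(\eps^2)\,,\qquad
\eps V^{(2)}=\delta v+O(\eps)\,.
$$
\end{lemma}
\begin{proof}
Modulo $\eps^2$ we have $\lambda_{01}=\lambda_{02}-\eps/t_{01}$ and
$\lambda_{12}=\lambda_{02}+\eps/t_{12}$. This gives the first formula.
For the second, evaluate at $L_{01}=e_{01}$, $L_{12}=e_{12}$, $L_{02}=0$.
There $s_{02}=\eps^{-1}+O(1)$, while the functions $s_{02}^{\lambda'}$ at the other roots are regular.
By \eqref{eq:s}, $Vs_{02}=(v(01)+v(12))/\eps+O(1)$.
By \eqref{eq:symbol}, $Vs_{02}=V^{(2)}+v(02)/\eps+O(1)$.
\end{proof}

\subsection{Absence of other common resonances}

\begin{lemma}\label{lem:coprime}
\begin{enumerate}[(a)]
\item The generic eigenvalues of $\omega_f$ are distinct. Outside a subset of codimension two in $X^2$,
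the functions $\omega_f,\omega_g$ generate the algebra of functions on the zero scheme of $p_{01}$.
\item Let $r\geq2$. Then $\Omega_f\neq0$ at all points of $\Pi_r$ over the generic point of $X^{r+1}$.
The only common zero of $\Omega_f$ and $\Omega_g$ over a prime of height one is, for $r=2$,
the generic point of $Y_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $h\in\mf h_1$ and $p_{01}=(z-\lambda)(z-\lambda')y$, then \eqref{eq:m} gives
\begin{equation}\label{eq:bigon}
\frac{\omega_h(p_0,p_1;\lambda)-\omega_h(p_0,p_1;\lambda')}{\lambda-\lambda'}=-\ell_h(y)\,,
\end{equation}
with a derivative on the left if $\lambda=\lambda'$. Part (a) is trivial for $d=1$.
For $d\geq2$, the functions $\omega_f,\omega_g$ fail to generate only if both are constant on a subscheme
of length two, that is, if $\ell_f(y)=\ell_g(y)=0$ for some such factorization.
For $d=2$ the condition on $f$ alone forces $p_{01}=0$. For $d\geq3$ these $p_{01}$ form a set of
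dimension at most $d-1$. Here and below we discard configurations in which both $0$ and $\infty$
occur as roots, as they have codimension two. This proves (a).

For (b), fix $p\in X$ and $w\in P_{d-1}$. Consider polygons with vertices $p+(a_i+b_iz)w$, taking for
each side the root of the difference of the linear factors. By \eqref{eq:m}, $\Omega_h$ is the integral
of $\res_z(h_\mu w)\,db$ along the polygon with vertices $(a_i,b_i)$. By Stokes' formula,
\begin{equation}\label{eq:flux}
\Omega_h=k(k-1)\iint\ell_h\big((p+(a+bz)w)^{k-2}w^2\big)\,da\wedge db\qquad(h\in\mf h_k)\,.
\end{equation}

Let $d=1$. Then \eqref{eq:flux}, with $p=0$ and $w=1$, applies to all polygons.
So $\Omega_g$ is a polynomial on $X^{r+1}$, and $\Omega_f$ is a non-zero multiple of the signed area,
which is an irreducible quadric. For $r=2$ its zero set is the image of $Y_2$.
Suppose that $\Omega_g=\rho\,\Omega_f$ for $r=3$. Start from four points on a line and move only $p_1$,
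or only $p_3$. Lemma \ref{lem:residue} gives $\psi[012]=\rho\,\varphi[012]$ and
$\psi[023]=\rho\,\varphi[023]$. Hence $\psi[0123]=0$, contrary to Lemma \ref{lem:indep}.
The case $r>3$ follows by repeating vertices.

Let $d\geq2$. Then $\Pi_r\setminus Y_r$ is a vector bundle over the set of tuples
$(\lambda_0,\dots,\lambda_r)$ which are not all equal, and its dimension is that of $X^{r+1}$.
For $h\in\mf h_1$ the function $\Omega_h$ is linear on the fibres. If $h\neq0$, it is non-zero on each
fibre: apply \eqref{eq:bigon} to polygons with only two non-zero sides, having different roots.
For $d\geq3$ it follows that $\Omega_f,\Omega_g$ are independent on each fibre, as required.
For $d=2$ it follows that the zero set of $\Omega_f$ is an irreducible hypersurface.
By \eqref{eq:flux} it contains all the triangles considered there, and, since $\wt g\geq2$,
on one of them $\Omega_g\neq0$. For $r>2$ we repeat vertices.
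\end{proof}

We shall use the following fact. Let $\phi$ be a map of free modules of finite rank over a discrete
valuation ring, which is injective modulo the maximal ideal. Then $\phi$ is split, so a rational
vector $C$ is regular whenever $\phi(C)$ is.

\begin{corollary}\label{cor:divide}
Let $r\geq2$, and let $V,U\in\mf d^r$ satisfy $\Omega_gV^{(r)}=\Omega_fU^{(r)}$.
Put $C=\Omega_f^{-1}V^{(r)}\in H_r\otimes K_r$. If $r\geq3$, then $C\in H_r$.
If $r=2$ and $V^{(2)}$ vanishes on $Y_2$, then $C$ is regular at all primes of height one.
\end{corollary}
\begin{proof}
Apply the above fact to $\phi=(\Omega_f,\Omega_g)$, using Lemma \ref{lem:coprime}(b).
This leaves the image of $Y_2$, over whose generic point $\Pi_2$ is \'etale. On the sheet containing
$Y_2$ the function $\Omega_f$ has a simple zero, by Lemmas \ref{lem:indep} and \ref{lem:residue}.
On each other sheet $\Omega_f$ or $\Omega_g$ is a unit. So $C$ is regular in codimension one.
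If $d=1$ and $r\geq3$, then $\Omega_f\notin\mf p$. Now use Lemma \ref{lem:filt}(b).
\end{proof}

\subsection{Symmetries of the classical flows}

\begin{lemma}\label{lem:closed}
Let $V\in\mf d^1$ have weight $k$ and dispersion $v$. Then $t_{01}v$ is regular on the chart
$\lambda\neq\infty$ of $Y_1$, and so is $v$ if $d=1$.
If $\delta v=0$, then $v=\omega_h+\delta b$ for some $h\in\mf h_k$ and $b\in O$.
\end{lemma}
\begin{proof}
By \eqref{eq:top}, $t_{01}v=\bar V(w_{01})(\lambda)$. For $d=1$ this is divisible by
$w_{01}\wedge p_{01}=t_{01}^2$. Now let $\delta v=0$. Then $v=\delta a$ with $a$ rational,
so the poles of $v$ are pulled back from $Y_0$. The divisor $t_{01}=0$ is not of this kind.
Hence $v$ is regular in both charts, and $v=\delta a_+=\delta a_-$ with $a_+\in O[\lambda]$ and
$a_-\in O[\lambda^{-1}]$, of degree $k$ in $p$. The difference $a_+-a_-$ is constant on the fibres,
so it equals $h(\lambda,p(\lambda))$ with $h\in\mu^k\mb F[\lambda^{\pm1}]$. Thus $a_+\in m_h+O$.
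Finally, the monomials of $h$ outside $\mf h_k$ give inner derivations.
\end{proof}

\begin{proposition}\label{prop:centralizer}
The map $h\mapsto D_h$ is an isomorphism from $\bigoplus_k\mf h_k$ onto the centralizer of $D_f$ in $\mf g$.
Moreover, $\omega_h\in\delta O$ only if $h=0$.
\end{proposition}
\begin{proof}
If $\omega_h\in\delta O$, then $\Omega_h=0$, and $h=0$ by Lemmas \ref{lem:indep} and \ref{lem:residue}.
This also gives injectivity. Let $V$ be homogeneous, with $[D_f,V]$ inner.
By \eqref{eq:bracket} and Lemma \ref{lem:coprime}, $V^{(1)}$ is diagonal and $V^{(r)}=0$ for $r\geq2$.
By Lemma \ref{lem:residue}, $\delta v=0$. By Lemma \ref{lem:closed}, all symbols of $V-D_h$ agree with
those of an inner derivation, for some $h$. So $V-D_h$ is inner.
\end{proof}

\section{Infinitesimal deformations of a commuting pair}\label{sec:def}

The following proposition is the main step.

\begin{proposition}\label{prop:main}
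Let $N\geq1$, and let $V,U\in\mf d^1$ have weights $\wt f+N$ and $\wt g+N$. Suppose that
$[D_f,U]+[V,D_g]$ is inner. Then, in $\mf g$,
\begin{equation}\label{eq:trivial}
V=D_f^{\theta,\xi}+D_h\,,\qquad U=D_g^{\theta,\xi}+D_{h'}\,,
\end{equation}
for some $\theta,\xi$ of weight $N$ and homogeneous $h,h'\in\widehat{\mf h}$.
\end{proposition}
\begin{proof}
By \eqref{eq:bracket}, the hypothesis gives
\begin{equation}\label{eq:cocycle}
\Omega_gV^{(r)}=\Omega_fU^{(r)}\qquad\text{for all }r\geq1\,.
\end{equation}
(For $r=1$, both sides have zero diagonal, while the symbol of an inner derivation is diagonal.)
Pairs of the form \eqref{eq:trivial} satisfy the hypothesis, by Proposition \ref{prop:flows}.
Among them are the pairs $([D_f,\xi],[D_g,\xi])$.
We shall subtract such pairs, and inner derivations, until $V=U=0$.
At each step we may keep only the homogeneous components of the right weight.
Let $v,u$ be the dispersions of $V,U$.

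\smallskip
\emph{Step 1: reduction to $\delta v=\delta u=0$.}
By \eqref{eq:cocycle} for $r=2$ and Lemma \ref{lem:residue}, there is a rational function $\kappa$ on
$Y_2$ such that
$$
\delta v=\kappa\Delta_\varphi\,,\qquad\delta u=\kappa\Delta_\psi\,.
$$
On $Y_3$ consider the vectors $(1)$, $(t_i)$, $(\varphi_i)$, $(\psi_i)$ and $(\kappa(\hat\imath))$,
with components $i=0,\dots,3$. The first four form a basis, by Lemma \ref{lem:indep}.
The identities $\delta(\kappa\Delta_\varphi)=\delta(\kappa\Delta_\psi)=0$ say that
$\det(1,t,\varphi,\kappa)=\det(1,t,\psi,\kappa)=0$. Therefore
\begin{equation}\label{eq:affine}
\kappa(\hat\imath)\ \text{ is an affine function of }t_i\,.
\end{equation}

Fix two sufficiently general rational sections $q,q'$ of the bundle $Y_0$, and put
$$
\nu(p)=\kappa(p,q,q')\,(t(p)-t(q))\,(t(p)-t(q'))\,.
$$
Assign to $\nu$ the value $0$ at $q$ and $q'$. By \eqref{eq:divdiff}, the difference between
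$\kappa$ and the second divided difference of $\nu$ also satisfies \eqref{eq:affine},
and it vanishes on $(p,q,q')$. Applying \eqref{eq:affine} to $(p_0,p_1,q,q')$, we see that it vanishes on
$(p_0,p_1,q')$. Applying \eqref{eq:affine} to $(p_0,p_1,p_2,q')$, we obtain $\kappa=\nu[012]$.

We claim that $\Delta_\nu$ is regular for $\lambda\neq\infty$. For $d=1$ it is a constant multiple of
$\delta v$, which is regular by Lemma \ref{lem:closed}. For $d\geq2$ the same lemma shows that
$\Delta_\nu\Delta_\varphi=t_{01}t_{12}t_{02}\,\delta v$ is regular. The poles of $\Delta_\nu$ are
pulled back from $Y_0$, so the claim follows from Lemma \ref{lem:indep}(b).
Insert the two standard sections in $\Delta_\nu$. The result differs from $\pm\nu$ by a function which
is affine in $t$ on each fibre. So we may assume that $\nu\in O[\lambda]$, of degree $N+1$ in $p$.

The second chart gives $\tilde\nu\in O[\lambda^{-1}]$ in the same way.
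On each fibre we have $\tilde t=-\lambda^{2-d}t+\text{const}$, and $\tilde\varphi=-\lambda^2\varphi$
up to an affine function of $t$. Comparing the two expressions for $\delta v$, we get
$(\lambda^d\tilde\nu-\nu)[012]=0$. Hence $\lambda^d\tilde\nu-\nu=\theta^\perp$ for a vector field
$\theta$ of weight $N$. Then $\nu_{>d}=-(\theta^\perp)_{>d}$, so $\nu$ has the form \eqref{eq:nu}
for some $\xi$. By Lemma \ref{lem:var}, subtracting $(D_f^{\theta,\xi},D_g^{\theta,\xi})$ makes
$\delta v=\delta u=0$.

\smallskip
\emph{Step 2: reduction to $V,U\in\mf d^2$.}
By Lemma \ref{lem:closed} we may now assume that $v=u=0$. For $d=1$ this suffices, by
Lemma \ref{lem:filt}(a). Let $d\geq2$. By \eqref{eq:cocycle} and Lemma \ref{lem:coprime}(a),
there is $C\in H_1\otimes K_1$ with $\Omega_fC=V^{(1)}$ and $\Omega_gC=U^{(1)}$.

Let $Y_1^\circ\subset Y_1$ be the locus $p_0\neq p_1$. Its projection $\pi$ to the complement of the
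diagonal in $X^2$ is finite and flat, and $E=E_{01}$ is the direct image of the line bundle $\mc O(d)$.
So $\mc Z=\pi_*\mc O$ is a subbundle of $\End E$, equal to its own centralizer in every fibre.
By Lemma \ref{lem:coprime}(a), the map
$$
(\Omega_f,\Omega_g):\ \End E/\mc Z\to(\End E)^{\oplus2}
$$
is injective on the fibres outside codimension two. Hence $C$ defines a regular section of the
vector bundle $\End E/\mc Z$.

The factorization $p_{01}=(z-\lambda)w$ identifies $Y_1^\circ$ with the product of $X$ and the
complement of the zero section in the bundle $\mc O(-1,-1)$ on $\mb P^1\times\mb P^{d-1}$. Therefore
$$
H^1(\mc Z)=O\otimes\bigoplus_{k\in\mb Z}H^1(\mb P^1\times\mb P^{d-1},\mc O(k,k))=0\,.
$$
So we may take $C$ regular off the diagonal, and then $C\in H_1$ by Lemma \ref{lem:filt}(b).
Up to a scalar operator, $C$ is the class of some $\xi\in\mf d^1$.
Subtracting $([D_f,\xi],[D_g,\xi])$, we get $V^{(1)}=U^{(1)}=0$.

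\smallskip
\emph{Step 3: a cocycle on $Y_2$.}
Let $V,U\in\mf d^2$. Put $c_h(ijk)=t_{ik}\varphi_h[ijk]$.
By \eqref{eq:cocycle} and Lemma \ref{lem:residue}, on $Y_2$ we have
$$
V^{(2)}=\gamma\,c_f\,,\qquad U^{(2)}=\gamma\,c_g\,,
$$
where $\gamma$ is the restriction of $\eps V^{(2)}/\Omega_f$. This rational function does not depend
on the chart, since $\eps$ and the $s_{ij}$ are all multiplied by $\lambda^{-d}$ to leading order.
We claim that $\delta\gamma=0$.

Move a generic point of $Y_3$ by $p_i\mapsto p_i+\hbar a_i$, with generic $a_i\in\mb F$.
Then all $\eps_{ijk}$ have order exactly one in $\hbar$. Take $L_{i-1,i}=e_{i-1,i}$, and choose $L_{02}$
and $L_{13}$ so that $s_{02}^{\lambda'}$ and $s_{13}^{\lambda'}$ vanish at all roots. Thus
$$
L_{02}=-e_{02}/\eps_{012}+O(1)\,,\qquad L_{13}=-e_{13}/\eps_{123}+O(1)\,.
$$
At this point $Vs_{03}=V^{(3)}$. We compute it from \eqref{eq:s}. We have $VL_{i-1,i}=0$,
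$VL_{02}=\bar V(L_{01},L_{12})$ and $VL_{13}=\bar V(L_{12},L_{23})$. Moreover, $VL_{03}$ is the sum of
$\bar V(L_{02},L_{23})$, $\bar V(L_{01},L_{13})$ and a regular trilinear term. Hence
\begin{equation}\label{eq:V3}
V^{(3)}=\frac{V^{(2)}(012)}{\eps_{023}}-\frac{V^{(2)}(023)}{\eps_{012}}
+\frac{V^{(2)}(123)}{\eps_{013}}-\frac{V^{(2)}(013)}{\eps_{123}}+O(1)\,,
\end{equation}
and similarly for $U$. Cutting the quadrilateral along either diagonal, we get, modulo $\hbar^2$,
$$
\Omega_h=c_h(012)\eps_{012}+c_h(023)\eps_{023}=c_h(123)\eps_{123}+c_h(013)\eps_{013}\,.
$$
Use the first expression with the first two terms of \eqref{eq:V3}, and the second with the last two.
Then \eqref{eq:cocycle} for $r=3$ becomes, at $\hbar=0$,
$$
(\gamma(012)+\gamma(023))J_1+(\gamma(123)+\gamma(013))J_2=0\,,
$$
where
\begin{align*}
J_1&=c_f(012)c_g(023)-c_g(012)c_f(023)\,,\\
J_2&=c_f(123)c_g(013)-c_g(123)c_f(013)\,.
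\end{align*}
By \eqref{eq:divdiff}, we have
$\varphi[\hat\imath]\psi[\hat\jmath]-\psi[\hat\imath]\varphi[\hat\jmath]=t_{ij}J_0$
with $J_0$ independent of $i,j$. By Lemma \ref{lem:indep}(a), $J_0\neq0$.
So $J_2=-J_1=t_{02}t_{03}t_{13}J_0\neq0$, and $\delta\gamma=0$.

\smallskip
\emph{Step 4: reduction to $\gamma=0$.}
By \eqref{eq:top},
$$
\gamma=\bar V(w_{01},w_{12})(\lambda)/\Delta_\varphi\,.
$$
The numerator is regular, and it vanishes to order at least two along $p_0=p_1$ and along $p_1=p_2$.
So in each chart $\gamma$ has at most one polar divisor: $\Delta_\varphi=0$ if $d\geq2$, and $t_{02}=0$
if $d=1$. The pullback of this divisor to $Y_3$ by the face $012$ is irreducible and differs from its
pullbacks by the other three faces. Since $\delta\gamma=0$, it is not a pole.
Thus $\gamma$ is regular on $Y_2$. By Lemma \ref{lem:indep}(b), it vanishes for $p_0=p_1$.

Write $\gamma=\delta\beta_\pm$ in the two charts. On the intersection, $\beta_+-\beta_-=\delta(a_+-a_-)$
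with $a_+\in O[\lambda]$ and $a_-\in O[\lambda^{-1}]$. So $\beta=\beta_\pm-\delta a_\pm$ is regular on
$Y_1$, and $\gamma=\delta\beta$. Also $\beta(p,p)=\gamma(p,p,q)=0$.

Now $Y_1$ is the product of $X$ and the total space of $\mc O(-1)^{\oplus d}$ on $\mb P^1$.
So $\beta$ is a polynomial without constant term, with coefficients in $O$, in the fibrewise linear
functions on the second factor. These form a space of dimension $2d$. By \eqref{eq:bigon}, a basis
is given by the $d+1$ coefficients of $p_{01}$ and the $\omega_h$ for $h$ in a basis of $\mf h_1$.
All of these are symbols of derivations, namely of $\ad x_i$ and $D_h$.
Since $J$ is an ideal, there is $\xi\in\mf d^1$ such that $\xi^{(1)}$ is diagonal and equal to $\beta$.
The pair $([D_f,\xi],[D_g,\xi])$ has zero first symbols, and by Lemma \ref{lem:residue} its
function $\gamma$ is $\delta\beta$. Subtracting it, we get $\gamma=0$.

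\smallskip
\emph{Step 5: reduction to $V,U\in\mf d^3$.}
By Corollary \ref{cor:divide}, $C=\Omega_f^{-1}V^{(2)}$ is now regular in codimension one.
It suffices to show that $C\in H_2$, for then $C$ is the class of some $\xi\in\mf d^2$ and we subtract
$([D_f,\xi],[D_g,\xi])$. For $d\geq2$ this follows from Lemma \ref{lem:filt}(b).

Let $d=1$. Write $\bar V(y,y')=(y\wedge p_{01})(y'\wedge p_{12})\,a$ with $a\in X\otimes O_2$.
Regularity in codimension one means that $a\wedge p_{02}=c\;p_{01}\wedge p_{02}$ with $c\in O_2$,
and we must show that $c\in\mf p$. Note that $a=c\,p_{01}$ when $p_0=p_2$.
For $U$ the function $c$ is replaced by $\rho c$. Here $\rho=\Omega_g/\Omega_f$ is a polynomial on $X^3$,
whose restriction to $Y_2$ is a non-zero constant times $\psi[012]$.

Consider $4\times4$ matrices with $p_3=p_0$. Every $\zeta$ is a root of $p_{03}$, so $s=s_{03}^\zeta$
is defined for generic $\zeta$. It is annihilated by $D_f$, $D_g$ and all inner derivations.
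Hence $D_f(Us)=D_g(Vs)$. The invariant $Vs$ does not involve $L_{03}$, so it is a polynomial in
$s_{01},s_{12},s_{23},s_{02},s_{13}$. Let $V_3$ be its coefficient of $s_{01}s_{12}s_{23}$, and define
$U_3$ in the same way. This monomial is an eigenvector of $D_h$, with eigenvalue $\Omega_h(012)$.
Therefore $U_3=\rho(012)V_3$.

Let $(p_0,p_1,p_2)$ tend to a generic point of $Y_2$, and put $c_j=c(p_0,p_j,p_0)$.
We compute $V_3$ as in \eqref{eq:V3}. The denominators $p_{0j}(\zeta)$ do not vanish now, so only the
two terms coming from $L_{02}$ and $L_{13}$ are singular. To leading order,
$\eps_{123}=-\eps_{012}t_{02}/t_{01}$. On the triple $(p_0,p_j,p_0)$ we have
$\bar V(1,1)(\zeta)=-t_{0j}^3c_j(\zeta-\lambda)$ in the limit. Hence
$$
t_{02}\,\eps_{012}V_3\ \longrightarrow\ (\zeta-\lambda)(t_{02}^4c_2-t_{01}^4c_1)\,.
$$
The identity $U_3=\rho(012)V_3$ thus gives
$$
t_{02}^4c_2\,(\psi[002]-\psi[012])=t_{01}^4c_1\,(\psi[001]-\psi[012])\,.
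$$
The two brackets are equal to $t_{01}\psi[0012]$ and $t_{02}\psi[0012]$. On a generic fibre $\psi$ is
a polynomial in $t$ of degree at least three, so $\psi[0012]\neq0$.
Hence $t_{02}^3c_2=t_{01}^3c_1$ on $Y_2$. Putting $p_2=p_0$, we get $c_1=0$. So $c\in\mf p$.

\smallskip
\emph{Step 6: conclusion.}
Let $V,U\in\mf d^r$ with $r\geq3$. By Corollary \ref{cor:divide} and Lemma \ref{lem:filt}(a),
we can subtract a pair $([D_f,\xi],[D_g,\xi])$ and inner derivations so that $V,U\in\mf d^{r+1}$.
After finitely many steps $V=U=0$.
\end{proof}

\section{Classification of integrable equations}\label{sec:proofs}

\subsection{Commuting pairs}

\begin{theorem}\label{thm:pair}
Let $D,G\in\widehat{\mf g}$ commute and have leading terms $D_{f_0},D_{g_0}$, where $(f_0,g_0)$ is
admissible. Then there are a unipotent $\sigma$, elements $f,g\in\widehat{\mf h}$ with lowest
components $f_0,g_0$, and an equivalence $\Phi$, such that
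$D=\Phi D^\sigma_f\Phi^{-1}$ and $G=\Phi D^\sigma_g\Phi^{-1}$.
\end{theorem}
\begin{proof}
Suppose that we have $\sigma,f,g,\Phi$ such that $D-\Phi D^\sigma_f\Phi^{-1}$ and
$G-\Phi D^\sigma_g\Phi^{-1}$ vanish in weights below $\wt f_0+N$ and $\wt g_0+N$, respectively.
For $N=1$ we can take $(1,f_0,g_0,1)$. Let $V,U$ be the components of the two differences in these weights.
Both pairs commute, so $[D_{f_0},U]+[V,D_{g_0}]=0$ in $\mf g$.
Take $\theta,\xi,h,h'$ from Proposition \ref{prop:main}.
By \eqref{eq:update}, the data $(e^\theta\sigma,f+h,g+h',e^\xi\Phi)$ have the same property for $N+1$.
The weights of the corrections tend to infinity, so the process converges.
\end{proof}

\subsection{Leading terms in two and three variables}\label{sec:leading}

For $n=3$, the derivations of weight one in $\mf d^1$ are given by \eqref{eq:Dc} with $T$ arbitrary,
and the skewsymmetric $T$ give the inner ones. A linear change $c$ acts by $T\mapsto cTc^t/\det c$.
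This action is transitive on invertible symmetric matrices. The flow $D_{\mu/\lambda}$ is
\begin{equation}\label{eq:nahm2}
\dot x_0=0\,,\qquad\dot x_1=[x_0,x_2]\,,\qquad\dot x_2=[x_1,x_2]\,,
\end{equation}
and it is non-degenerate. So every non-degenerate leading term can be brought to this form.

For $n=2$, the derivations of weight one in $\mf d^1$ are inner, and $\dim\mf g_2=8-4=4$.
Let $D_T$ be the derivation \eqref{eq:DT}, and put $\eta=[x_0,x_1]$. On triangular matrices,
$$
\eta_{01}=p_{01}\wedge L_{01}\,,\qquad\eta_{02}=p_{02}\wedge L_{02}+L_{01}\wedge L_{12}\,.
$$
Since $Ta\wedge b=a\wedge T^*b$, the dispersion $\omega$ of $D_T$ satisfies
$$
\omega=p_{01}\wedge(Tp_0+T^*p_1)\,,\qquad\delta\omega=2\,Tp_{01}\wedge p_{12}\,.
$$
Hence $T\mapsto D_T$ is a bijection onto $\mf g_2$. By \eqref{eq:flux}, the Euler top
$D_{\mu^2/\lambda}$ corresponds to a scalar matrix.

\begin{lemma}\label{lem:T}
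If $T$ is invertible and not scalar, then the centralizer of $D_T$ in $\mf g$ is $\mb FD_T$.
\end{lemma}
\begin{proof}
Locally on the set of distinct triples $p_0,p_1,p_2$, the triangular $3\times3$ matrices modulo unipotent
conjugation have coordinates $y_1,y_2,y$, which transform under diagonal matrices as
$L_{01},L_{12},L_{02}$. A derivation $V\in\mf d^1$ with dispersion $v$ acts by
$$
Vy_1=v(01)y_1\,,\qquad Vy_2=v(12)y_2\,,\qquad Vy=v(02)y+c_Vy_1y_2\,.
$$
If $[D_T,V]$ is inner, then $\delta\omega\cdot c_V=\delta v\cdot c_{D_T}$.
On the irreducible quadric $\delta\omega=0$, a change of coordinates multiplies $c_{D_T}$ by a unit.
Take the point $p_0=a$, $p_1=0$, $p_2=-sTa$ of this quadric, with $a\in X$ and $s\in\mb F$ generic.
The slice $L_{01}=y_1Ta$, $L_{12}=y_2a$ is preserved by $D_T$, and
$$
D_TL_{02}=(Tp_0+T^*p_2)\eta_{02}+TL_{01}\,\eta_{12}+T^*L_{12}\,\eta_{01}\,.
$$
With $y=p_{02}\wedge L_{02}$, this gives $c_{D_T}=-2(a\wedge Ta)^2\det(1+sT)\neq0$.

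Thus $\delta v=0$ whenever $p_{01}=s'a$ and $p_{12}=sTa$. Apply $\partial_s\partial_{s'}$ with $p_1$ fixed.
We find that the mixed Hessian of the polynomial $v$ at $(p_0,p_2)$ vanishes on $(a,Ta)$.
For given $p_0,p_2$, a suitable $p_1$ exists for generic $a$.
So the mixed Hessian is the bilinear form $\rho(p_0,p_2)\,Ta\wedge b$.
Since $T$ is invertible, the symmetry of the third derivatives forces $\rho$ to be constant.
The mixed Hessian of $\omega$ is $2\,Ta\wedge b$, and $v,\omega$ vanish on the diagonal.
Therefore $v-\frac\rho2\omega\in\delta O$.

After subtracting $\frac\rho2D_T$ and an inner derivation, we have $V\in\mf d^r$ with $r\geq2$.
The class of $[D_T,V]$ in $H_r$ is that of $V$ multiplied by
$\sum_i\omega(p_{i-1},p_i)-\omega(p_0,p_r)\neq0$. So the class of $V$ is zero.
By induction on $r$, $V$ is inner.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:C}]
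Let $f_0$ be the lowest component of $f$. If $G$ commutes with $D^\sigma_f$, then its leading term is
some $D_h$, by Proposition \ref{prop:centralizer}. Subtracting $D_h^\sigma$ and repeating, we see that the
map in (a) is surjective. It is injective by the same proposition.
By \eqref{eq:lax}, the coefficients of $(L^\sigma)^k$ are trace integrals. Their images in the
completion of $O$ include all powers of $x_0$. This proves (a).

The ``if'' part of (b) is Lemma \ref{lem:tau}. Conversely, let
$D^{\sigma'}_{f'}=\Phi D^\sigma_f\Phi^{-1}$. Then $f'$ also has lowest component $f_0$.
Suppose that, up to terms of higher weight,
$$
\sigma=e^\theta\sigma'\,,\qquad\Phi=e^\xi\,,\qquad f=f'+h\,,
$$
where $\theta,\xi$ have weight $N$ and $h$ has weight $\wt f_0+N$. This holds for $N=1$.
By \eqref{eq:update}, $D_{f_0}^{\theta,\xi}+D_h=0$ in $\mf g$.
By Lemma \ref{lem:var}, the function \eqref{eq:nu} satisfies $\nu[012]=0$.
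So $\nu=\theta_+^\perp$, where $\theta_+$ preserves $R_+$.
By \eqref{eq:nu} again, $\theta_-=\theta+\theta_+$ preserves $R_-$.

Replace $(\sigma,f,\Phi)$ by $(e^{\theta_+}\sigma e^{-\theta_-},e^{\theta_+}f,\Phi\Psi^{-1})$,
with $\Psi$ as in Lemma \ref{lem:tau}. Modulo $I$, the function $\nu$ is the component of degree $N+1$ of
$\Phi(L^\sigma)-L^{\sigma'}$. Hence the new data have $\theta=0$ and $\nu=0$, so that $\xi\in\mf d^1$.
The dispersion of $[\xi,D_{f_0}]$ is zero. So Proposition \ref{prop:centralizer} gives first $h=0$,
and then $\xi=D_{h'}+\ad a$. Replacing $\Phi$ by $\Phi\exp(-D^\sigma_{h'})\exp(-\ad a)$,
we pass from $N$ to $N+1$. In the limit we obtain the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
In Theorem \ref{thm:A}, (iii) implies (ii) by Proposition \ref{prop:flows} and Theorem \ref{thm:C}(a),
and (ii) implies (i). Let $G$ be a higher symmetry. After subtracting a multiple of $D$, we may assume that
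the leading terms of $D$ and $G$ are not proportional. They commute in $\mf g$.
By Section \ref{sec:leading}, after a linear change of variables the leading term of $D$ is
$D_{f_0}$ with $f_0$ principal. By Proposition \ref{prop:centralizer}, that of $G$ is some $D_{g_0}$.
The pair $(f_0,g_0)$ is admissible, and Theorem \ref{thm:pair} gives (iii).

The ``if'' part of Theorem \ref{thm:B} follows in the same way, with $g_0\in\mf h_1$.
The ``only if'' part holds because $\dim\mf h_1=d-1\geq2$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Curved Nahm equations}

The vector fields of weight $N$, modulo those preserving $R_+$ or $R_-$, form the part of weight $N$ of
the first cohomology of the tangent sheaf of $S_1$. For $Nd>2$ this is an extension of
$H^1(\mb P^1,\mc O(2-Nd))$ by $H^1(\mb P^1,\mc O(-Nd))$, so it has dimension $2Nd-4$.
If $\theta$ has a non-zero class, then $S_{\exp\theta}$ is not isomorphic to $S_1$.
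By Theorem \ref{thm:C}(b), for principal $f$ the equation $D^{\exp\theta}_f$ is then not equivalent to any
linear combination, finite or infinite, of the classical flows.

\begin{example}
Let $d=2$, $f=\mu/\lambda$, $\sigma\lambda=\lambda$ and $\sigma\mu=\mu-\lambda^{-3}\mu^3$.
Equation \eqref{eq:curve} becomes the recursion
$$
L^\sigma=x_0+x_1\lambda+x_2\lambda^2+\big(\lambda^{-3}(L^\sigma)^3\big)_{>2}\,.
$$
Let $L_3=x_2^3+\cdots$ be the coefficient of $\lambda^3$ in $L^\sigma$. Then $D^\sigma_f$ is
$$
\dot x_0=0\,,\qquad\dot x_1=[x_0,x_2]\,,\qquad\dot x_2=[x_1,x_2]+[x_0,L_3]\,.
$$
This is an integrable deformation of \eqref{eq:nahm2}. The class of $\lambda^{-3}\mu^3\partial_\mu$
is non-zero, so it is not equivalent to a member of the classical hierarchy.
\end{example}

\subsection{Evolution PDEs}

Let $\mc R_\ell$ be the algebra of non-commutative differential polynomials in $u_1,\dots,u_\ell$,
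as in \cite{DSKV15}. The algebra $\mc R_\ell[\partial]$ of differential operators is free on
$\partial,u_1,\dots,u_\ell$, with $u_i^{(k)}=(\ad\partial)^ku_i$.
An evolution PDE $\dot u=P$ extends to it by $\dot\partial=0$. It is a commutator equation if $P$ vanishes
on commuting constants. It is inner only if $P$ is a multiple of $u'$, since the centralizer of $\partial$
consists of the series in $\partial$. So Theorems \ref{thm:A} and \ref{thm:C} have the following consequence.

\begin{corollary}
Let $\dot u=P$ be an evolution PDE in one or two non-commuting unknowns, which defines a non-degenerate
commutator equation. Suppose that it has a symmetry which vanishes on commuting constants and is not a
linear combination of $P$ and $u'$. Then, after a linear change of the generators, it is equivalent to
some $D^\sigma_f$. In particular, over the completion of $\mc R_\ell[\partial]$ it has a Lax pair with
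spectral parameter, and its centralizer in $\widehat{\mf g}$ is commutative and infinite-dimensional.
\end{corollary}

\begin{example}
The KdV equation $\dot u=\frac14(u'''+3uu'+3u'u)$ has leading term $\dot u=\frac34[\partial,u^2]$,
which is the Euler top. The Boussinesq equation of \cite{DSKV15} has leading term
$\dot u=2[\partial,v]$, $\dot v=\frac23[u,v]$. This is \eqref{eq:nahm2} in the variables
$x_0=\partial$, $x_1=\frac23u$, $x_2=\frac43v$. Non-degeneracy depends only on the leading term.
So the corollary applies to any perturbation of these two equations by terms of higher degree in
$\partial,u,v$ which vanish on commuting constants.
\end{example}

\end{document}
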